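# Honest and locally optimal confidence intervals for a monotone trend under unknown dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagchi, Banerjee and Stoev found the limit laws of two discrepancy statistics for a monotone trend with positive derivative, under two classes of dependent errors. We extend their theorem to arbitrary monotone trends and to stationary errors with a general ergodic self-similar scaling limit. We then construct a confidence interval that requires no knowledge of the error law, the Hurst index or the smoothness of the trend. Its minimal coverage over monotone trends of bounded range tends exactly to the nominal level. Its length adapts to each trend, at a rate that is optimal for Gaussian errors even when their law is known. Finally, we show that the limit of their ratio statistic has an atom at 1, which answers a question they left open.

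## 1. Introduction

We observe
$$Y_i=m(i/n)+\epsilon_i,\qquad 1\le i\le n,$$
where $m:[0,1]\to\mathbb R$ is nondecreasing and $(\epsilon_i)_{i\in\mathbb Z}$ is strictly stationary. The goal is a confidence interval for $\theta_0=m(t_0)$, where $0<t_0<1$. Put $l=\lfloor nt_0\rfloor$.

Let $\hat m$ be the isotonic least squares fit, and let $\hat m^\theta$ be the fit under the additional constraint $m_l\le\theta\le m_{l+1}$. Define
$$L_n(\theta)=\|Y-\hat m^\theta\|_2^2-\|Y-\hat m\|_2^2,\qquad T_n(\theta)=\|\hat m-\hat m^\theta\|_2^2 .$$

### Previous results

*Dependent errors.* Anevski and Hössjer [1], Zhao and Woodroofe [17], and Dedecker, Merlevède and Peligrad [8] obtained limit laws for the estimator.

Extending Banerjee and Wellner [5], Bagchi, Banerjee and Stoev [2, Theorems 4.1, 4.2, 5.1] proved joint convergence of the normalized pair $(L_n,T_n)(\theta_0)$, and hence $L_n/T_n\Rightarrow\mathcal R$. They assume that $m$ is $C^1$ near $t_0$ with $m'(t_0)>0$. Their errors either satisfy the Maxwell–Woodroofe condition or are long-memory Gaussian functionals of Hermite rank one.

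Under long memory, their only interval that avoids estimating $m'(t_0)$ inverts $L_n/T_n$. It is conservative, it needs the Hurst index, and no bound on its length is proved. They leave open whether $P(\mathcal R=1)=0$, and report that simulations suggest it is.

*Independent errors.* Deng, Han and Zhang [9] and Cattaneo, Jansson and Nagasawa [7] give intervals under local smoothness conditions. Mallick, Sarkar and Kuchibhotla [12] obtain limits for the estimator with general convex drifts, and intervals under local symmetry.

Cai, Low and Xia [6] give intervals that cover for all monotone functions and have optimal order of length at each one, for independent Gaussian errors. Kwon and Kwon [11] treat multivariate Hölder classes, also with independent errors. I know of no interval with both properties of [6] under unknown dependence.

### What is new

- **Theorem 1** contains the limit theorems of [2]. It drops the smoothness assumption and allows higher Hermite ranks, antipersistence and infinite variance.
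- **Theorem 2**, the main result, gives a data-driven interval with uniform coverage and locally adaptive length for all these errors. In the setting of [2], a variant has asymptotically exact coverage.
- **Theorem 3** gives a matching lower bound on length.
- **Theorem 4** shows that $P(\mathcal R=1)>0$ for every Hurst index. The ratio interval of [2] is therefore the whole line at high confidence levels.

Several tools are borrowed. Localization by an invariance principle and a maximal inequality follows [1, 17]. The local benchmark for length follows [6]. The calibration is a form of self-normalized subsampling, as in [3, 4]. Those papers bound the dependence between blocks, whereas we use only ergodicity of the limit.

## 2. Results

### 2.1 The errors

Let $S:\mathbb R\to\mathbb R$ be piecewise linear, with $S(0)=0$ and slope $\epsilon_j$ on $(j-1,j)$. Write $\vartheta_tw=w(t+\cdot)-w(t)$.

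**Assumption A.** There is a function $\sigma$, regularly varying at infinity with index $H\in(0,1)$, such that:

1. $W_N:=S(N\cdot)/\sigma(N)\Rightarrow W$ as $N\to\infty$, in $D(\mathbb R)$ with Skorokhod's $M_1$ topology. The process $W$ is not identically zero, and its law is ergodic under $(\vartheta_t)$.
2. $E\max_{1\le k\le N}|S(k)|=O(\sigma(N))$.

Uniform or $J_1$ convergence implies $M_1$ convergence. By stationarity, a one-sided limit theorem suffices. The assumption holds for:

- ergodic Maxwell–Woodroofe sequences with positive long-run variance [13];
- Gaussian functionals of any Hermite rank in the long-memory regime [14], where A2 follows from [8, Lemma 2.1];
- the linear processes of [8, Theorems 3.1, 3.2] with $H<1$, ergodic innovations and nonzero limit;
- centred i.i.d. errors attracted to a stable law of index in $(1,2)$.

In each case the increments of $W$ are a shift-equivariant function of a noise with independent increments, so they are ergodic.

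Replacing $\sigma$ by an asymptotically equivalent function, we assume that $\sigma(x)/x$ decreases continuously and strictly from $\infty$ to $0$ on $(0,\infty)$.

### 2.2 The local scale of a trend

Let $\Gamma$ be piecewise linear on $[-l,n-l]$, with $\Gamma(0)=0$ and slope $m((l+j)/n)-\theta_0$ on $(j-1,j)$. Set $\Gamma=\infty$ elsewhere. Define the following quantities, which depend on $n$ and $m$:
$$N=\sup\{x>0:\Gamma(x)\vee\Gamma(-x)\le\sigma(x)\},\qquad r=\frac{\sigma(N)}N,\qquad \psi_n(z)=\frac{\Gamma(Nz)}{\sigma(N)} .$$

Let $\mathcal C$ be the set of lower semicontinuous convex functions $\psi:\mathbb R\to[0,\infty]$ such that
$$\psi(z)\le|z|\quad(|z|\le1),\qquad \psi(z)\vee\psi(-z)\ge z\quad(z>1).$$
Since $\Gamma(\pm x)/x$ is nondecreasing in $x>0$, we always have $\psi_n\in\mathcal C$.

Give $\mathcal C$ the metric $\int|e^{-\psi}-e^{-\chi}|e^{-|z|}dz$. Convergence to $\psi$ is then pointwise convergence away from the endpoints $e_-<0<e_+$ of $\{\psi<\infty\}$. By Helly's theorem, $\mathcal C$ is compact.

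Comparing $z$ with $z^H$ on either side of $z=1$ gives a useful fact.

**(F)** Suppose $N'\to\infty$ and $\Gamma(N'z)/\sigma(N')\to\psi(z)$ for $z\ne e_\pm$, where $\psi\in\mathcal C$. Then $N\sim N'$ and $\psi_n\to\psi$.

For example, suppose that for some $A,\beta>0$,
$$m(t)-\theta_0\sim A\,\mathrm{sgn}(t-t_0)|t-t_0|^\beta\qquad(t\to t_0).\tag{1}$$
Then $\psi_n\to|z|^{\beta+1}$. If $\sigma(x)=x^H$, then $r\asymp n^{-\beta(1-H)/(\beta+1-H)}$. If instead $m$ is constant near $t_0$, then $r\asymp\sigma(n)/n$. Continuity of $m$ at $t_0$ is enough to give $N\to\infty$.

### 2.3 The statistic and its limit

Define
$$\Phi_+(\theta)=\max_{0\le k\le n-l}\sum_{j=1}^k(\theta-Y_{l+j}),\qquad \Phi_-(\theta)=\max_{0\le k\le l}\sum_{j=0}^{k-1}(Y_{l-j}-\theta).$$
Our statistic is
$$\rho_n(\theta)=\frac{\Phi_+(\theta)\wedge\Phi_-(\theta)}{\Lambda_n},\qquad \Lambda_n=\max_\theta\,\Phi_+(\theta)\wedge\Phi_-(\theta),$$
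with $0/0=0$. Since $\Phi_+$ is nondecreasing and $\Phi_-$ is nonincreasing, the superlevel sets of $\rho_n$ are intervals.

For $g:\mathbb R\to(-\infty,\infty]$ with $g(0)=0$, the analogous quantities are
$$\phi_\pm(s;g)=\sup_{\pm z\ge0}\{sz-g(z)\},\quad \phi=\phi_+\wedge\phi_-,\quad \Lambda=\sup_s\phi(s),\quad \rho(s;g)=\frac{\phi(s)}\Lambda .$$

For $\psi\in\mathcal C$, let $a_\pm=\lim_{z\to\pm\infty}\psi(z)/z$. Then $a_-\le0\le a_+$ and $a_-<a_+$. When $g=W+\psi$, Lemma 2 below shows that $\phi_+$ and $\phi_-$ cross at a unique point $\hat s\in(a_-,a_+)$. For $s\in(a_-,a_+)$, put
$$L(s)=2\int_{\hat s}^s(\phi_+-\phi_-)(u)\,du,\qquad T(s)=2\Big|\int_{\hat s}^s\{\phi_+(u)+\phi_-(u)-\Lambda-\phi(s)\}\,du\Big|.\tag{2}$$

**Theorem 1.** Assume A. Take any sequence of nondecreasing trends with $N\to\infty$ and $\psi_n\to\psi$. Let $\hat\theta=\hat m_{l+1}$. Then, with the limits computed from $g=W+\psi$,
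$$\Big(\frac{\hat\theta-\theta_0}r,\ \frac{\Lambda_n}{\sigma(N)},\ \rho_n(\theta_0+rs),\ \frac{L_n(\theta_0+rs)}{Nr^2},\ \frac{T_n(\theta_0+rs)}{Nr^2}\Big)\Rightarrow\big(\hat s,\Lambda,\rho(s),L(s),T(s)\big).$$
The convergence is locally uniform in $s\in\mathbb R$ for $\rho$, and in $s\in(a_-,a_+)$ for $L$ and $T$.

By compactness, the hypothesis $\psi_n\to\psi$ always holds along subsequences.

To recover [2], take $\sigma(x)=ax^H$ and $m'(t_0)>0$. Then $\psi=z^2$ and
$$Nr^2\sim a^2\big(2an/m'(t_0)\big)^{(2H-1)/(2-H)},$$
which is the normalization used there.

### 2.4 The interval

Fix $\alpha\in(0,1)$ and a sequence $\kappa_n\to\infty$ with $\kappa_n=o(\sqrt n)$, for instance $\kappa_n=\log n$. Let $\mathcal D$ be either $\mathcal C$ or a singleton $\{|z|^{\beta+1}\}$. Let $\mathcal D_n\subset\mathcal D$ be finite nets whose mesh tends to zero, at any speed.

1. Put $b=\lfloor n^{1/3}\rfloor$. For each of the $n'$ indices $b^2\le i\le n-b^2$, let $\bar Y_i$ be the mean of $Y_{i+j}$ over $-b^2<j\le b^2$. Let $C_i$ be continuous, with $C_i(0)=0$, slope $Y_{i+j}-\bar Y_i$ on $(j-1,j)$ for these $j$, and slope zero elsewhere.
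2. Let $\hat\sigma$ be a median of the numbers $\max_{[0,b]}|C_i|$. Define
$$\hat F(c)=\max_{\psi\in\mathcal D_n}\frac1{n'}\sum_i1\{\rho(0;C_i(b\,\cdot)/\hat\sigma+\psi)\le c\},\qquad \hat c=\inf\{c\ge0:\hat F(c)>\alpha\}.$$
If $\hat\sigma=0$, put $\hat c=0$.
3. Let $x=\#\{i\le l:\hat m_i=\hat\theta\}$ and $y=\#\{i>l:\hat m_i=\hat\theta\}$. If $\Lambda_n>0$ and $x\wedge y\ge\kappa_n$, report
$$I_n=\{\theta:\rho_n(\theta)\ge\hat c\}.$$
Otherwise report $I_n=\mathbb R$. This last clause guards against a jump at $t_0$.

Let $\mathcal M_V$ be the set of nondecreasing $m$ with $m(1)-m(0)\le V$. The procedure uses none of $V$, $H$, $\sigma$ or the law of $W$.

**Theorem 2.** Assume A, and let $0<V<\infty$.

(a) If $\mathcal D=\mathcal C$, then
$$\lim_{n\to\infty}\ \inf_{m\in\mathcal M_V}P_m\{m(t_0)\in I_n\}=1-\alpha .$$

(b) If $\mathcal D=\{|z|^{\beta+1}\}$ and $m$ satisfies (1), then $P_m\{m(t_0)\in I_n\}\to1-\alpha$.

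(c) For either choice of $\mathcal D$, we have $|I_n|=O_P(r)$ along every sequence in $\mathcal M_V$ with $N/\kappa_n\to\infty$.

With $\kappa_n=\log n$, part (c) covers every trend that is Hölder at $t_0$, with any exponent.

**Theorem 3.** Let the errors be centred Gaussian with spectral density $f(\lambda)\ge c_0|\lambda|^{1-2H}$ on $[-\pi,\pi]$, where $c_0>0$. Let $\sigma(x)=x^H$. Fractional Gaussian noise is an example.

For every $\eta>0$ there is $\delta=\delta(\eta,c_0,H)>0$ with the following property. Any interval $J$ with coverage at least $1-\alpha$ on $\mathcal M_{V+1}$ satisfies
$$P_m(|J|\ge\delta r)\ge1-2\alpha-\eta$$
at every $m\in\mathcal M_V$ with $N\ge1$.

### 2.5 The ratio statistic

The ratio interval of [2] is the convex hull of
$$\{\theta:-\log(L_n(\theta)/T_n(\theta)-1)<q_\alpha\},$$
where $q_\alpha$ is the $(1-\alpha)$-quantile of $-\log(\mathcal R-1)$.

**Theorem 4.** Let $W$ be fractional Brownian motion with $H\in(0,1)$. Let $\psi=z^2$ and $\mathcal R=L(0)/T(0)$. Then
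$$p_H:=P(\mathcal R=1)>0.$$
In the setting of [2], if $\alpha<p_H$, the ratio interval equals $\mathbb R$ with probability tending to one.

The quantiles simulated in [2] for $H=1/2$ jump from about 6 to about 20 between the levels 0.65 and 0.70. This suggests that $p_{1/2}$ is near 0.3, but I do not prove a numerical value.

Theorem 2 is asymptotic, and it is uniform in the trend for each fixed error law. It bounds length in probability, whereas [6] bounds expected length.

## 3. Proof of Theorem 1

By Lamperti's standard argument, $W$ is $H$-self-similar and has stationary increments. In particular, it is almost surely continuous at each fixed time. Write $\omega_K(w)=\sup_{|z|\ge K}|w(z)/z|$.

**Lemma 1.**

(a) For $B\ge1$, $E\,\omega_B(S)\le C\sigma(B)/B$. Moreover, $W(z)/z\to0$ almost surely as $|z|\to\infty$.

(b) Almost surely, for both signs,
$$\inf_{z>0}W(\pm z)=-\infty,\qquad \liminf_{z\downarrow0}W(\pm z)/z=-\infty .$$

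*Proof.* (a) Split $\{|z|\ge B\}$ into dyadic shells. Stationarity, A2 and Potter's bounds give
$$E\,\omega_B(S)\le C\sum_{j\ge0}\frac{\sigma(2^{j+1}B)}{2^jB}\le C'\frac{\sigma(B)}B .$$
Hence $\limsup_NE\,\omega_K(W_N)\le CK^{H-1}$. Fatou's lemma now gives $\omega_K(W)\downarrow0$ almost surely.

(b) By Fatou's lemma, $W(1)$ is integrable. Since $2EW(1)=EW(2)=2^HEW(1)$, the process has mean zero.

Let $M=-\inf_{z\ge0}W(z)$. Self-similarity gives $M\overset d=c^HM$ for all $c>0$, so $M\in\{0,\infty\}$ almost surely. The event $\{M<\infty\}$ is shift invariant, so its probability is 0 or 1.

If the probability were 1, then $M=0$ almost surely. Applying this at all rational shifts shows that $W$ is nondecreasing. Having mean zero, it would vanish, contrary to A1. So $M=\infty$.

For $K,\delta,c>0$, self-similarity gives
$$P\{W(z)<-Kz\text{ for some }z\in(0,\delta]\}=P\{W(z)<-Kc^{1-H}z\text{ for some }z\in(0,\delta/c]\}.$$
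The right side tends to 1 as $c\downarrow0$. This proves the second claim. The negative half-line is treated in the same way. ∎

**The path space.** Let $\mathcal X$ be the space of càdlàg $w$ with $w(0)=0$ and $w(z)/z\to0$ as $|z|\to\infty$. We write $w_n\to w$ in $\mathcal X$ for $M_1$ convergence together with $\lim_K\limsup_n\omega_K(w_n)=0$.

This is $M_1$ convergence of $w(z)/(1+|z|)$ on the compact interval $[-\infty,\infty]$. So $\mathcal X$ is separable, and it has a metric dominated by the norm
$$\|w\|=\sup_z\frac{|w(z)|}{1+|z|}.$$
Multiplying paths by continuous cutoffs and using Lemma 1(a), we get $W_N\Rightarrow W$ in $\mathcal X$.

We use two standard properties of $M_1$ [15, Chapter 12]. Suppose $w_n\to w$ and $z_n\to z$.

- Every limit point of $w_n(z_n)$ lies between $w(z-)$ and $w(z)$.
- If $w$ is continuous at $z$, then $\vartheta_{z_n}w_n\to\vartheta_zw$.

Call $w\in\mathcal X$ *regular for $\psi$* if it has the properties in Lemma 1(b) and is continuous at $0$ and at any finite $e_\pm$. For each $\psi$, the path of $W$ is almost surely regular.

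**Lemma 2.** Let $w$ be regular for $\psi\in\mathcal C$, and let $g=w+\psi$.

(a) On $(-\infty,a_+)$, the function $\phi_+$ increases continuously and strictly from $0$ to $\infty$. It is infinite for $s\ge a_+$. The mirror statement holds for $\phi_-$. Consequently there is a unique crossing point $\hat s$, we have $\Lambda=\phi_\pm(\hat s)\in(0,\infty)$, and $\rho$ is positive with limit zero at $\pm\infty$.

(b) Suppose $w_n\to w$ in $\mathcal X$ and $\psi_n\to\psi$ in $\mathcal C$. Then $\phi_\pm(s;w_n+\psi_n)\to\phi_\pm(s;g)$ for every $s$. The corresponding values of $\Lambda$ converge, and the functions $\rho$ converge locally uniformly.

*Proof.* (a) The function $\phi_+$ is convex, nondecreasing and lower semicontinuous. It is positive because $\psi(z)\le z$ on $[0,1]$ and $\liminf_{z\downarrow0}w(z)/z=-\infty$. It is finite for $s<a_+$ because $w(z)=o(z)$.

As $s\to-\infty$, we have $\phi_+(s)\le\sup_{z\ge0}(sz-w(z))\to0$. Together with convexity and positivity, this gives strict monotonicity.

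If $a_+<\infty$, then $\psi(z)\le a_+z$ for $z\ge0$, so $\phi_+(a_+)\ge-\inf_{z\ge0}w(z)=\infty$. Lower semicontinuity gives the limit at $a_+$. If $a_+=\infty$, use $\phi_+(s)\ge s-g(1)$.

(b) The supremum defining $\phi_+(s;g)$ can be taken over the continuity points of $w$ in $(0,e_+)$. At those points $w_n+\psi_n\to g$. This gives the required lower bound, and settles the case $s\ge a_+$.

Now let $s<a_+$. Choose $K\ne e_+$ and $\eta>0$ such that, for large $n$,
$$\psi_n(K)/K>s+2\eta,\qquad \omega_K(w_n)\le\eta .$$
Points $z\ge K$ then contribute negative values. So near-maximizers $z_n$ are bounded, and we may assume $z_n\to z$.

If $z=0$, the upper limit of their values is at most 0. Otherwise it is at most
$$sz-\psi(z)-\min\{w(z-),w(z)\}\le\phi_+(s;g).$$
For the last inequality, note that $\psi$ is continuous at $z$ if $z<e_+$, that $w$ is continuous at $e_+$, and that $\psi=\infty$ beyond $e_+$. The argument for $\phi_-$ is the same.

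The value of $\Lambda$ for $w_n+\psi_n$ lies between the two numbers $\phi_\pm(\hat s;w_n+\psi_n)$, so it converges. Finally, pointwise convergence of monotone functions to a continuous $[0,\infty]$-valued limit is locally uniform. ∎

**Finite-sample identities.** Let $\tilde m$ consist of the separate isotonic fits to $(Y_i)_{i\le l}$ and $(Y_i)_{i>l}$. We use the following standard facts [5].

- Each separate fit is the slope of the convex minorant of its cumulative sums.
- Its residuals sum to zero on each level set.
- We have $\hat m^\theta_i=\tilde m_i\wedge\theta$ for $i\le l$, and $\hat m_i^\theta=\tilde m_i\vee\theta$ for $i>l$.

It follows that
$$\Phi_+(\theta)=\sum_{i>l}(\theta-\tilde m_i)_+,\qquad \Phi_-(\theta)=\sum_{i\le l}(\tilde m_i-\theta)_+,\tag{3}$$
and
$$\|Y-\hat m^\theta\|_2^2=\|Y-\tilde m\|_2^2+\sum_{i>l}(\theta-\tilde m_i)_+^2+\sum_{i\le l}(\tilde m_i-\theta)_+^2 .$$
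The last expression has derivative $2(\Phi_+-\Phi_-)$, and minimizing it over $\theta$ produces $\hat m$.

Suppose $\Lambda_n>0$. The minimizer is then the unique crossing point of $\Phi_+$ and $\Phi_-$. By (3), it equals $\hat m_l=\hat m_{l+1}=\hat\theta$. This proves the formula for $L$ in (2), with $(L_n,\Phi_\pm,\hat\theta)$ in place of $(L,\phi_\pm,\hat s)$.

For $\theta>\hat\theta$ and any real $a$,
$$(a\vee\theta-a\vee\hat\theta)^2=2\int_{\hat\theta}^\theta\{(u-a)_+-(\hat\theta-a)_+\}\,du,$$
$$(a\wedge\theta-a\wedge\hat\theta)^2=2\int_{\hat\theta}^\theta\{(a-u)_+-(a-\theta)_+\}\,du .$$
Summing over $a=\tilde m_i$ gives the formula in (2) for $T_n$. The case $\theta<\hat\theta$ is symmetric. Subtracting the two formulas, we get for $\theta>\hat\theta$
$$L_n(\theta)-T_n(\theta)=2\int_{\hat\theta}^\theta\{\Phi_-(\hat\theta)+\Phi_-(\theta)-2\Phi_-(u)\}\,du.\tag{4}$$
By convexity, this vanishes exactly when $\Phi_-$ is affine on $[\hat\theta,\theta]$. The same identity holds for $L-T$.

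**Conclusion of the proof.** By the definitions,
$$\Phi_\pm(\theta_0+rs)=\sigma(N)\,\phi_\pm(s;\vartheta_{l/N}W_N+\psi_n).$$
The path $\vartheta_{l/N}W_N$ has the law of $W_N$. Apply Skorokhod's representation theorem in $\mathcal X$, and then Lemma 2.

The rescaled $\Phi_\pm$ converge locally uniformly on $(a_-,a_+)$, and $\Lambda_n/\sigma(N)\to\Lambda>0$. Strict monotonicity gives convergence of the crossing points. The integrals in (2) therefore converge, with scale factor $r\sigma(N)=Nr^2$. ∎

## 4. The limit of the new statistic has no atoms

We have no densities for $W$, so we argue from stationarity and self-similarity.

**Lemma 3.** For $\psi\in\mathcal C$ and $0\le c<1$,
$$P\{\rho(0;W+\psi)=c\}=0 .$$
For $\psi=|z|^{\beta+1}$, this also holds at $c=1$.

*Proof.* A superscript $t$ marks a quantity computed from $\vartheta_tW+\psi$. Then
$$\phi^t_+(s)-W(t)=\sup_{y\ge t}\{s(y-t)-\psi(y-t)-W(y)\}.\tag{5}$$

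Fix a compact interval $I\subset(-\infty,a_+)$. We claim that almost surely, for all small $t\ge0$ and all $s\in I$, the supremum can be restricted to a single compact subset of $(0,e_+)$.

- By Lemma 1(b), some $y_0\in(0,1)$ gives a value bounded below by a positive constant. Points near $0$ give smaller values, because $W$ is continuous at $0$.
- If $e_+=\infty$, large $y$ give negative values.
- If $e_+<\infty$, Lemma 1(b), shifted to $e_+$, gives $y_1\in(0,e_+)$ with $sy_1-W(y_1)>se_+-W(e_+)$ for all $s\in I$. Since $W$ is continuous at $e_+$ and $\psi$ is nondecreasing on $[0,\infty)$, the point $y_1$ beats all points near $e_+$. Points further to the right give $-\infty$.

This proves the claim. The function $\psi$ is Lipschitz near that compact set. The same argument applies on the left. So almost surely, as $t\downarrow0$,
$$\phi_\pm^t(s)=\phi_\pm(s)+W(t)+O(t),\tag{6}$$
locally uniformly on the set where $\phi_\pm$ is finite.

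In particular, the crossing point stays near $\hat s$, and so $\Lambda^t=\Lambda+W(t)+O(t)$.

We also have $\phi^t(0)=\phi(0)+W(t)+O(t)$. This is immediate if $a_-<0<a_+$. If $a_+=0$, then $\phi_+^t(0)=\infty$ for all $t$, and (6) applies to $\phi_-$. The case $a_-=0$ is symmetric.

Thus $Z_t=\phi^t(0)-c\Lambda^t$ satisfies
$$Z_t=Z_0+(1-c)W(t)+O(t)\qquad\text{almost surely}.\tag{7}$$

Let $A_t=\{Z_t=0\}$. The shifts preserve the law of $W$, and $\vartheta_tW\to W$ almost surely as $t\to0$. Approximating $1_{A_0}$ in $L^1$ by bounded continuous functions of $W$ therefore gives $P(A_t\triangle A_0)\to0$.

Let $c<1$. On $A_0\cap A_t$, (7) gives $W(t)=O(t)=o(t^H)$. So for any $z_1,\dots,z_k>0$ and $\eta>0$,
$$P(A_0)\le\liminf_{t\downarrow0}P\{\max_j|W(tz_j)|\le\eta t^H\}=P\{\max_j|W(z_j)|\le\eta\}.$$
Let $\eta\downarrow0$, and let the $z_j$ exhaust the positive rationals. The bound tends to $P\{W=0\text{ on }[0,\infty)\}$, which is zero by Lemma 1(b).

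Finally, let $c=1$ and $\psi=|z|^{\beta+1}$. Then $A_t=\{\phi_+^t(0)=\phi_-^t(0)\}$. For small $t>0$, the localized form of (5) gives
$$\phi_+^t(0)-W(t)>\phi_+(0),\qquad \phi_-^t(0)-W(t)<\phi_-(0).$$
Hence $P(A_0\cap A_t)\to0$, and so $P(A_0)=0$. ∎

Define
$$F_\psi(c)=P\{\rho(0;W+\psi)\le c\},\qquad F(c)=\max_{\psi\in\mathcal D}F_\psi(c).$$
By Lemmas 2 and 3, $F_\psi(c)$ is jointly continuous on $\mathcal C\times[0,1)$. By compactness, $F$ is continuous on $[0,1)$, with $F(0)=0$. Since $\mathcal D$ contains a power function, $F(1-)=1$.

## 5. Proof of Theorem 2

**Lemma 4.** Along any sequence of trends in $\mathcal M_V$, we have $\hat F(c)\to F(c)$ in probability for each $c\in(0,1)$.

*Proof.* **Step 1: averaging without mixing.** Put $w_i=\vartheta_{i/b}W_b$. Let $f$ be bounded and continuous on $\mathcal X$, and fix an integer $K$. Split the indices into groups of $Kb$ consecutive terms. Stationarity and the triangle inequality give
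$$E\Big|\frac1{n'}\sum_if(w_i)-Ef(W)\Big|\le E\Big|\frac1K\int_0^Kf(\vartheta_{\lceil bt\rceil/b}W_b)\,dt-Ef(W)\Big|+\frac{2Kb\|f\|_\infty}{n'} .$$

Under a Skorokhod coupling, the integrand converges at every continuity point $t$ of $W$. So the right side tends to
$$E\Big|\frac1K\int_0^Kf(\vartheta_tW)\,dt-Ef(W)\Big|.$$
By the ergodic theorem, this tends to zero as $K\to\infty$. Hence the left side tends to zero.

**Step 2: removing the trend.** Put $u_i=C_i(b\,\cdot)/\sigma(b)$ and
$$o_i=m((i+b^2)/n)-m((i-b^2)/n).$$
On $[-b,b]$, subtracting the local mean of the errors changes the slope of $w_i$ by at most $\omega_b(w_i)$. The centred trend changes it by at most $bo_i/\sigma(b)$. Outside $[-b,b]$, the path $u_i$ has slope zero. Therefore
$$\|u_i-w_i\|\le3\,\omega_b(w_i)+\frac{b\,o_i}{\sigma(b)}.$$

Since $\sum_io_i\le2b^2V$, Lemma 1(a) gives
$$\frac1{n'}\sum_iE\|u_i-w_i\|\le C\frac{\sigma(b^2)}{b\,\sigma(b)}+\frac{2b^3V}{n'\sigma(b)}\to0 .$$

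Apply Step 1 to bounded Lipschitz functions. It follows that the empirical law $Q_n$ of the $u_i$ converges weakly to the law of $W$, in probability. By the subsequence criterion, we may assume that it converges almost surely. Fix an outcome on which it does.

**Step 3: removing the scale.** The ratio $\gamma_n=\hat\sigma/\sigma(b)$ is a $Q_n$-median of $\sup_{[0,1]}|w|$. This functional is almost surely continuous at $W$, with value in $(0,\infty)$. So every subsequence has a further subsequence on which $\gamma_n\to\gamma\in(0,\infty)$.

Along that subsequence, Lemmas 2 and 3, applied to $W/\gamma$, show that
$$Q_n\{\rho(0;w/\gamma_n+\chi_n)\le c\}\to P\{\rho(0;W/\gamma+\chi)\le c\}$$
whenever $\chi_n\to\chi$ in $\mathcal D$. Since $\mathcal D$ is compact and the mesh of $\mathcal D_n$ tends to zero,
$$\hat F(c)\to\max_{\chi\in\mathcal D}P\{\rho(0;W/\gamma+\chi)\le c\}.\tag{8}$$

It remains to show that this limit does not depend on $\gamma$. The number $\rho(0;g)$ is unchanged when $g$ is replaced by $ag(v\,\cdot)$ with $a,v>0$. Given $\chi\in\mathcal D$, put
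$$v=\sup\{z>0:\gamma(\chi(z)\vee\chi(-z))\le z^H\},\qquad \psi=\gamma v^{-H}\chi(v\,\cdot).$$
Then $0<v<\infty$ and $\psi\in\mathcal D$. By self-similarity,
$$\rho(0;W/\gamma+\chi)\overset d=\rho(0;W+\psi).$$
So the limit in (8) is at most $F(c)$. Exchanging the roles of $W$ and $W/\gamma$ gives equality. ∎

Fix a small $\eta>0$. Choose $0<c_1<c_2<1$ with $F(c_1)=\alpha-\eta$ and $F(c_2)=\alpha+\eta$. By Lemma 4, along every sequence in $\mathcal M_V$,
$$P(c_1\le\hat c\le c_2)\to1.\tag{9}$$

When $\Lambda_n>0$, (3) and the level-set property give
$$\Lambda_n=\sum_{j=1}^y(\hat\theta-Y_{l+j})=\sum_{j=0}^{x-1}(Y_{l-j}-\hat\theta).\tag{10}$$

**Proof of (c).** By compactness, we may assume $\psi_n\to\psi$. If $\Lambda_n>0$ and $x\wedge y<\kappa_n$, then (10) and the monotonicity of $m$ give
$$\Lambda_n\le\kappa_n|\hat\theta-\theta_0|+\sup_{|z|\le\kappa_n}|\vartheta_lS(z)| .$$
The right side is $O_P(\kappa_nr+\sigma(\kappa_n))=o_P(\sigma(N))$. But $\Lambda_n/\sigma(N)\Rightarrow\Lambda>0$. Hence
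$$P\big(I_n=\{\theta:\rho_n(\theta)\ge\hat c\}\big)\to1.\tag{11}$$

By Theorem 1 and Lemma 2(a), the event
$$|\hat\theta-\theta_0|<Kr,\qquad \rho_n(\theta_0\pm Kr)<c_1$$
has probability arbitrarily close to one when first $K$ and then $n$ are large. The function $\rho_n$ is unimodal with mode $\hat\theta$. So on this event and those in (9) and (11), we have $I_n\subset[\theta_0-Kr,\theta_0+Kr]$.

**Proof of (b).** Under (1), $N$ is regularly varying in $n$ with index $\beta/(\beta+1-H)$. In part (b) the threshold is to be taken of smaller order than $N$; the default $\kappa_n=\log n$ meets this requirement for every $\beta$ and $H$. Then (11) holds.

Here $F=F_\psi$ with $\psi=|z|^{\beta+1}$. By Theorem 1, Lemma 3 and (9), every limit point of the noncoverage probability lies in $[\alpha-\eta,\alpha+\eta]$. Let $\eta\downarrow0$.

**Proof of (a): validity.** Take any sequence in $\mathcal M_V$. After passing to a subsequence, there are two cases.

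*Case 1: $N\to\infty$ and $\psi_n\to\psi$.* Noncoverage implies $\rho_n(\theta_0)<\hat c$. So its probability has upper limit at most $F_\psi(c_2)\le\alpha+\eta$.

*Case 2: $N\le N_0$.* Suppose that $\Lambda_n>0$ and $x,y\ge\kappa_n>N_0$. By (10), the mean of the $y$ observations to the right of $t_0$ is below the mean of the $x$ observations to the left. Together with $\psi_n\in\mathcal C$, this gives
$$\frac{\sigma(N_0)}{N_0}\le r\le\frac{\Gamma(y)}y+\frac{\Gamma(-x)}x\le2\,\omega_{\kappa_n}(\vartheta_lS).$$
By Lemma 1(a), the probability of this tends to zero. So $P(I_n=\mathbb R)\to1$.

Letting $\eta\downarrow0$ shows that the minimal coverage has lower limit at least $1-\alpha$.

**Proof of (a): sharpness.** Choose $\psi\in\mathcal C$ with $F_\psi(c_1)=\alpha-\eta$. Let $\psi'$ be a nondecreasing version of its derivative, with $\psi'(0)=0$ and with values $\pm\infty$ outside $[e_-,e_+]$. Put $N'=\sqrt n$. Let $m_n(t)$ be
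$$\frac{\sigma(N')}{N'}\,\psi'\Big(\frac{n(t-t_0)}{N'}\Big)$$
truncated to $[-V/2,V/2]$.

Then $m_n\in\mathcal M_V$. Riemann sums and (F) give $N\sim\sqrt n$ and $\psi_n\to\psi$. By Theorem 1, (9) and (11), the noncoverage probability at $m_n$ has lower limit at least $\alpha-\eta$. Let $\eta\downarrow0$. ∎

## 6. Proof of Theorem 3

Since $\psi_n\in\mathcal C$, there is a sign for which $\Gamma(\pm z)\ge rz$ for all $z>N$. Suppose the sign is $+$; the other case is symmetric. Then
$$m((l+j)/n)\ge\theta_0+r\qquad(N<j\le n-l).$$

For $0<\delta\le1$, let $m^*=m$ on $[0,t_0)$ and $m^*=m\vee(\theta_0+\delta r)$ on $[t_0,1]$. Since $r\le1$, we have $m^*\in\mathcal M_{V+1}$. Also $m^*(t_0)=\theta_0+\delta r$.

The vector $h_i=(m^*-m)(i/n)$ is supported on at most $N+1$ consecutive indices. On its support it is monotone and bounded by $\delta r$. Summation by parts bounds its Fourier transform:
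$$|\hat h(\lambda)|\le C\delta r\min(N,|\lambda|^{-1}).$$

Let $\Sigma$ be the covariance matrix of the errors. By Parseval's identity and the Cauchy–Schwarz inequality,
$$h^\top\Sigma^{-1}h=\sup_{u\ne0}\frac{(u^\top h)^2}{u^\top\Sigma u}\le C\int_{-\pi}^\pi\frac{|\hat h|^2}f\,d\lambda\le C\delta^2r^2N^{2-2H}=C\delta^2 .$$
By Pinsker's inequality, $P_m$ and $P_{m^*}$ are within $\eta$ in total variation when $\delta$ is small. Under $P_m$, the interval $J$ therefore contains both $\theta_0$ and $\theta_0+\delta r$ with probability at least $1-2\alpha-\eta$. ∎

## 7. Proof of Theorem 4

The main step shows that the convex minorant of fractional Brownian motion plus a parabola is a locally finite polygon. For Brownian motion this is due to Groeneboom [10], who uses the Markov property. We use Gaussian integration by parts, as in proofs of the Sudakov–Fernique inequality, one scale at a time.

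**Lemma 5.** Let $W$ be fractional Brownian motion. Almost surely, the functions $\phi_\pm(\cdot\,;W+z^2)$ are piecewise affine, with finitely many kinks in each bounded interval.

*Proof.* **An identity.** Let $X$ be a nondegenerate centred Gaussian vector. Let $i^*$ maximize $a_i+X_i$, and put $\pi_i(a)=P(i^*=i)$.

For $i\ne j$, let $p_{ij}(a)$ be the density at zero of $a_i+X_i-a_j-X_j$, multiplied by the conditional probability that $i$ and $j$ are both maximal given that they tie. Differentiating the Gaussian distribution function gives $\partial_j\pi_i=-p_{ij}$. Adding a constant to all coordinates of $a$ leaves $\pi_i$ unchanged, so $\partial_i\pi_i=\sum_{j\ne i}p_{ij}$.

Suppose $X=U+X'$, with independent centred Gaussian summands. Gaussian integration by parts gives
$$E[U_i1\{i^*=i\}]=\sum_j\mathrm{Cov}(U_i,U_j)\,\partial_j\pi_i .$$
Summing over $i$,
$$\sum_{i<j}p_{ij}(a)\,E(U_i-U_j)^2=EU_{i^*}\le E\max_iU_i.\tag{12}$$

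**A bound at each scale.** Fix an integer $K\ge1$. Take $X_i=-W(z_i)$, where $z_i=iK2^{-k}$ for $1\le i\le2^k$. This vector is nondegenerate.

Let $h=K2^{-q}$ with $q\ge1$. Let $U$ be the part of the spectral representation of $-W$ with frequencies $|\lambda|>1/h$. It is independent of the remaining part, and
$$E(U(y)-U(z))^2=c_H\int_{1/h}^\infty\frac{1-\cos\lambda(y-z)}{\lambda^{2H+1}}\,d\lambda .$$
This is at most $C\min(|y-z|,h)^{2H}$. When $h<|y-z|\le2h$, it is at least $ch^{2H}$.

By the upper bound, Dudley's entropy integral gives $E\sup_{[0,K]}U\le Ch^H\sqrt q$. So (12) yields
$$\sum_{i<j:\ h<z_j-z_i\le2h}p_{ij}(a)\le Ch^{-H}\sqrt q .$$
Multiply by $2h$ and sum over $q$. Since $H<1$,
$$\sum_{i<j}(z_j-z_i)\,p_{ij}(a)\le C\sum_{q\ge1}(K2^{-q})^{1-H}\sqrt q=:C_K<\infty,\tag{13}$$
uniformly in $a$ and $k$.

**Counting kinks.** Put $a_i(s)=sz_i-z_i^2$. Let $\nu_k$ be the number of kinks of $s\mapsto\max_i(a_i(s)+X_i)$ in $[-B,B]$.

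Each pair $i<j$ ties at exactly one value of $s$. The density of this value at $s$ is $z_j-z_i$ times the density at zero of $a_i(s)+X_i-a_j(s)-X_j$. A kink requires a tie between maximal coordinates. By (13),
$$E\nu_k\le\int_{-B}^B\sum_{i<j}(z_j-z_i)\,p_{ij}(a(s))\,ds\le2BC_K .$$

By Fatou's lemma, almost surely $\nu_k$ is bounded along some subsequence. Along a further subsequence, the locations of the kinks converge. The functions converge uniformly on $[-B,B]$ to
$$s\mapsto\max_{0\le z\le K}\{sz-z^2-W(z)\},$$
which is therefore affine between finitely many points.

This holds simultaneously for all integers $B$ and $K$. For $K$ large, the last function equals $\phi_+$ on $[-B,B]$. Symmetry gives the claim for $\phi_-$. ∎

**The atom.** Let $A$ be the set of paths for which $\hat s<0$ and $\phi_-$ is affine on $[\hat s,0]$. On $A$, (2) and (4) give $L(0)=T(0)>0$. So it suffices to prove $P(W\in A)>0$.

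Take a smooth nonzero function $h\ge0$ supported in $[1,2]$. It vanishes at $0$ and satisfies $\int|\hat h(\lambda)|^2|\lambda|^{2H+1}d\lambda<\infty$. It therefore lies in the Cameron–Martin space of $W$.

Suppose $P(W\in A)=0$. The Cameron–Martin and Fubini theorems then show that, almost surely, $W-\xi h\notin A$ for Lebesgue-almost every $\xi$.

By symmetry, $P(\hat s\ge0)\ge1/2$. Fix a typical path with $\hat s\ge0$. By Lemma 5, $\phi_-$ is affine on some interval $[-\delta,0]$ with $\delta>0$.

Replacing $W$ by $W-\xi h$ leaves $\phi_-$ unchanged. The crossing point $\hat s(\xi)$ is continuous in $\xi$ by Lemma 2. It is negative for large $\xi$, because $\phi_+(0)\to\infty$. So $\hat s(\xi)\in(-\delta,0)$ on a nonempty open set of $\xi$, and there $W-\xi h\in A$. This contradiction proves $p_H>0$.

**The interval.** Our $\mathcal R$ has the same law as the one in [2], since both are limits of $L_n(\theta_0)/T_n(\theta_0)$. If $\alpha<p_H$, then $q_\alpha=\infty$. The ratio interval is then the convex hull of $\{\theta:L_n(\theta)>T_n(\theta)\}$.

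By Theorem 1, $P(\Lambda_n>0)\to1$. On this event $\Phi_-(\hat\theta)>0$, while $\Phi_-(\theta)=0$ for all large $\theta$. So $\Phi_-$ is not affine on $[\hat\theta,\theta]$ for large $\theta$, and (4) gives $L_n(\theta)>T_n(\theta)$. The same holds as $\theta\to-\infty$. The convex hull is therefore $\mathbb R$. ∎

## References

1. D. Anevski and O. Hössjer. A general asymptotic scheme for inference under order restrictions. *Ann. Statist.* 34 (2006).
2. P. Bagchi, M. Banerjee and S. Stoev. Inference for monotone functions under short- and long-range dependence: confidence intervals and new universal limits. *J. Amer. Statist. Assoc.* 111 (2016); arXiv:1401.3034, with supplements.
3. S. Bai and M. Taqqu. On the validity of resampling methods under long memory. *Ann. Statist.* 45 (2017).
4. S. Bai, M. Taqqu and T. Zhang. A unified approach to self-normalized block sampling. arXiv:1512.00820.
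5. M. Banerjee and J. Wellner. Likelihood ratio tests for monotone functions. *Ann. Statist.* 29 (2001).
6. T. Cai, M. Low and Y. Xia. Adaptive confidence intervals for regression functions under shape constraints. *Ann. Statist.* 41 (2013).
7. M. Cattaneo, M. Jansson and K. Nagasawa. Bootstrap-assisted inference for generalized Grenander-type estimators. *Ann. Statist.* 52 (2024).
8. J. Dedecker, F. Merlevède and M. Peligrad. Invariance principles for linear processes with application to isotonic regression. *Bernoulli* 17 (2011).
9. H. Deng, Q. Han and C.-H. Zhang. Confidence intervals for multiple isotonic regression and other monotone models. *Ann. Statist.* 49 (2021).
10. P. Groeneboom. Vertices of the least concave majorant of Brownian motion with parabolic drift. *Electron. J. Probab.* 16 (2011).
11. K. Kwon and S. Kwon. Adaptive inference in multivariate nonparametric regression models under monotonicity. arXiv:2011.14219.
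12. S. Mallick, S. Sarkar and A. Kuchibhotla. Generalized asymptotic limit theory and inference for isotonic regression. arXiv:2310.20058.
13. M. Peligrad and S. Utev. A new maximal inequality and invariance principle for stationary sequences. *Ann. Probab.* 33 (2005).
14. M. Taqqu. Convergence of integrated processes of arbitrary Hermite rank. *Z. Wahrsch. Verw. Gebiete* 50 (1979).
15. W. Whitt. *Stochastic-Process Limits.* Springer, 2002.
16. F. Wright. The asymptotic behavior of monotone regression estimates. *Ann. Statist.* 9 (1981). This is the source of condition (1).
17. O. Zhao and M. Woodroofe. Estimating a monotone trend. *Statist. Sinica* 22 (2012).
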